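\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem*{Thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\title{An elementary construction of finitely presented groups\\ with a given Fitting quotient of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Groves and Strebel that realizes any finitely generated nilpotent group of class 2 as the Fitting quotient of a finitely presented abelian-by-nilpotent group.
\end{abstract}

\section{Introduction}

By a theorem of Brookes \cite{Br}, the Fitting quotient of a finitely presented abelian-by-polycyclic group is virtually nilpotent of class at most 2. Groves and Strebel \cite{GS} proved that no finitely generated nilpotent group of class 2 is excluded. Our purpose is to give a simpler proof of their result.

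\begin{Thm}
For every finitely generated nilpotent group $Q$ of class at most $2$ there is a finitely presented split extension $G=A\rtimes Q$ in which $A$ is abelian and is the Fitting subgroup of $G$.
\end{Thm}

The proof in \cite{GS} takes $A$ to be a direct sum of modules over quotients of $Q$. The difficulty is to make finitely many relations force these summands to commute with one another. Groves and Strebel estimate the geometric invariant of each summand, and move the invariants one at a time into general position by perturbing Lagrangian subspaces. They then apply Strebel's theorem that split extensions of tame modules by nilpotent groups are finitely presented, which is the main result of a separate paper \cite{St}.

We need neither the invariants nor Strebel's theorem. Instead of moving the summands apart, we make their relations agree in their leading terms. This is achieved by running the Gram--Schmidt process on all the commutator forms of $Q$ at once. We can then write down a finite presentation of $G$ and show that $A$ is abelian by a lexicographic induction, each step of which takes place in a line or a plane. Beyond linear algebra, the proof uses only that $Q$ is finitely presented, that its centre is finitely generated, and that its centre meets every non-trivial normal subgroup non-trivially.

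Several ingredients come from earlier work. The use of one module for each of several quotients of the centre, with the centre acting through algebraic units, is taken from \cite{GS}. The induced modules of Section \ref{modules} are variants of those constructed there, where a similar construction is attributed to Ure; see also the examples of Robinson and Strebel \cite{RS}. The three-term relations go back to Baumslag \cite{Ba}, and the derivation of commutator relations by induction on Euclidean length is due to Bieri and Strebel \cite{BS}. What we add is the simultaneous choice of bases in Lemma \ref{forms} and the lexicographic induction that it permits.

Throughout, modules are right modules, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.

\section{Alternating forms}

The following lemma puts finitely many alternating forms into block diagonal shape by unitriangular changes of one and the same basis.

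\begin{lemma}\label{forms}
Let $\beta_1,\dots,\beta_r$ be alternating bilinear forms on a finite dimensional rational vector space $V$. Then there are a basis $E$ of $V$, partitioned into blocks $E_1,\dots,E_k$ of one or two elements, and vectors $e_j\in V$, for $e\in E$ and $1\le j\le r$, such that
\begin{enumerate}[(i)]
\item if $e\in E_i$, then $e_j-e$ lies in the span of $E_1\cup\dots\cup E_{i-1}$;
\item if $e,f\in E$ lie in different blocks, then $\beta_j(e_j,f_j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If all the forms are zero, take any basis, blocks of one element, and $e_j=e$.

Otherwise the product of the non-zero forms is a non-zero polynomial function on $V\times V$. So there are $x,y\in V$ with $\beta_j(x,y)\ne0$ whenever $\beta_j\neq0$. They span a plane $U$; let $W$ be a complement to it. Define $p_j\colon W\to V$ by
\[
p_j(w)=w+\frac{\beta_j(y,w)\,x-\beta_j(x,w)\,y}{\beta_j(x,y)}
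\]
if $\beta_j\ne0$, and by $p_j(w)=w$ if $\beta_j=0$. In both cases
\begin{equation}\label{projection}
p_j(w)-w\in U\qquad\text{and}\qquad\beta_j(U,p_j(w))=0 .
\end{equation}
The inductive hypothesis, applied to the forms $(w,w')\mapsto\beta_j(p_j(w),p_j(w'))$ on $W$, provides blocks $E_2,\dots,E_k$ and vectors $e_j'\in W$. For $e$ in these blocks put $e_j=p_j(e'_j)$. Finally put $E_1=\{x,y\}$, $x_j=x$ and $y_j=y$. Properties (i) and (ii) follow from \eqref{projection} and the corresponding properties of the $e_j'$.
\end{proof}

\section{Modules for nilpotent groups of class 2}\label{modules}

From now on $Q$ is as in the Theorem. Write its centre as a product of cyclic groups, $Z=C_1\times\dots\times C_r$. Let $\theta_j$ be $1+\sqrt2$ if $C_j$ is infinite, and a root of unity of order $|C_j|$ otherwise. In either case the ring $\mathbb Z[\theta_j,\theta_j^{-1}]$ has a finitely generated additive group. Let $\lambda_j\colon Z\to\mathbb C^\times$ be the projection onto $C_j$ followed by an isomorphism $C_j\to\langle\theta_j\rangle$. The kernels of the $\lambda_j$ have trivial intersection.

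Put $V=(Q/Z)\otimes\mathbb Q$ and write $\bar q$ for the image in $V$ of $q\in Q$. Commutation induces an alternating bilinear map $Q/Z\times Q/Z\to Z$. So if $C_j$ is infinite, there is an alternating form $\beta_j$ on $V$ with
\[
\lambda_j([g,h])=\theta_j^{\,\beta_j(\bar g,\bar h)}\qquad(g,h\in Q).
\]
If $C_j$ is finite, put $\beta_j=0$. We apply Lemma \ref{forms} to these forms.

Let $n$ be the order of the torsion subgroup of $Z$. The conclusions of the lemma persist when all the vectors $e$ and $e_j$ are multiplied by a common positive integer. We may therefore assume that each $e_j$ is the image of an element $t_{j,e}\in Q$ which is an $n$th power. Then
\begin{equation}\label{orth}
\lambda_j([t_{j,e},t_{j,f}])=1\quad\text{whenever $e$ and $f$ lie in different blocks.}
\end{equation}
For infinite $C_j$ this is property (ii). For finite $C_j$ it holds because the commutator is the $n$th power of an element of $Z$. We also put
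\[
D_i=E_i\cup\{0\}\qquad\text{and}\qquad t_{j,0}=1 .
\]

\begin{prop}\label{module}
For each $j$ there are a $\mathbb CQ$-module $B_j$ and a non-zero element $a_j\in B_j$ such that
\[
a_j\cdot z=\lambda_j(z)\,a_j\quad(z\in Z),\qquad\qquad\sum_{e\in D_i}a_j\cdot t_{j,e}=0\quad(1\le i\le k).
\]
\end{prop}

\begin{proof}
Fix $j$, write $t_e$ for $t_{j,e}$, and let $P$ be the subgroup generated by $Z$ and the $t_e$ with $e\in E$. By (i) the vectors $e_j$ are linearly independent, so these $t_e$ map to a basis of the abelian group $P/Z$. Hence $P$ is defined by the relations of $Z$, the relations making $Z$ central, and the relations $t_et_f=t_ft_ez_{e,f}$, where $z_{e,f}$ is the element $[t_e,t_f]$ of $Z$.

We let $P$ act on the field $K=\mathbb C(X_1,\dots,X_k)$ of rational functions. An element $z\in Z$ acts as the scalar $\lambda_j(z)$. If $E_i=\{x\}$, then $t_x$ acts as $-1$. If $E_i=\{x,y\}$, put $c=\lambda_j(z_{x,y})$ and, for $\varphi\in K$,
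\[
\varphi\cdot t_x=X_i\,\varphi,\qquad
\varphi\cdot t_y=-(1+X_i)\,\varphi(X_1,\dots,cX_i,\dots,X_k).
\]
These operators are $\mathbb C$-linear and invertible, and $\varphi\cdot t_xt_y=c\,\varphi\cdot t_yt_x$. Operators from different blocks involve different variables and so commute, as \eqref{orth} requires. Thus $K$ is a $\mathbb CP$-module.

The element $1\in K$ is annihilated by $1+t_x$ when $E_i=\{x\}$, and by $1+t_x+t_y$ when $E_i=\{x,y\}$. As $K$ embeds in the induced module $B_j=K\otimes_{\mathbb CP}\mathbb CQ$, we may take $a_j=1\otimes1$.
\end{proof}

Put $B=B_1\oplus\dots\oplus B_r$ and let $M$ be the additive subgroup generated by the elements $a_j\cdot z$ with $1\le j\le r$ and $z\in Z$. Then $M=\bigoplus_j\mathbb Z[\theta_j,\theta_j^{-1}]\,a_j$ is a finitely generated abelian group, invariant under $Z$.

\section{Lexicographic length}

Let $V_i$ be the span of $E_i$, and let $\pi_i(q)$ be the component of $\bar q$ in the summand $V_i$ of $V=V_1\oplus\dots\oplus V_k$. Each $\pi_i\colon Q\to V_i$ is a homomorphism, and property (i) of Lemma \ref{forms} gives, for all $j$ and all $e\in D_i$,
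\begin{equation}\label{leading}
\pi_i(t_{j,e})=e\qquad\text{and}\qquad\pi_l(t_{j,e})=0\quad\text{for }l>i.
\end{equation}
The essential point is that these values do not depend on $j$.

Give $V_i$ the Euclidean norm in which distinct points of $D_i$ are at distance $1$. Thus $D_i$ is the vertex set of a unit segment or of an equilateral triangle. Define the \emph{length} of $q\in Q$ to be
\[
\ell(q)=\bigl(|\pi_k(q)|,\,|\pi_{k-1}(q)|,\,\dots,\,|\pi_1(q)|\bigr),
\]
and compare lengths lexicographically from the left. Call $q$ \emph{short} if $|\pi_i(q)|\le1$ for all $i$.

Since $Q$ is finitely generated, the coordinates of the vectors in $\pi_i(Q)$ have a common denominator. So each ball in $V_i$ contains only finitely many of these vectors. It follows that \emph{the set of lengths is well ordered}. As the kernel of $Q/Z\to V$ is finite, it also follows that \emph{the short elements form finitely many cosets of $Z$}.

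\begin{lemma}\label{hexagon}
Let $v\in V_i$ with $|v|>1$. Then there are $w\in\{v,-v\}$ and $d\in D_i$ such that
\[
|w-(e-d)|<|w|\qquad\text{for all }e\in D_i\setminus\{d\}.
\]
\end{lemma}

\begin{proof}
It is enough to arrange that $w$ makes an angle of at most $60^\circ$ with each of the unit vectors $e-d$, for then $|w-(e-d)|^2\le|w|^2-|w|+1<|w|^2$.

If $E_i=\{x\}$, take $d=0$ and let $w$ be a positive multiple of $x$. If $E_i=\{x,y\}$, the three choices of $d$ give the pairs
\[
\{x,\ y\},\qquad\{y-x,\ -x\},\qquad\{-y,\ x-y\}.
\]
These pairs and their negatives are the six pairs of adjacent vertices of the regular hexagon $x,\ y,\ y-x,\ -x,\ -y,\ x-y$. Hence $v$ or $-v$ lies in the closed $60^\circ$ sector spanned by one of the three pairs.
\end{proof}

\section{Proof of the Theorem}

\subsection{The presentation}

Let $G$ be the quotient of the free product $M*Q$ by the following relations, where $M$ is now written multiplicatively and the products in \eqref{R2} are taken in any fixed order:
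\begin{align}
m^z&=m\cdot z&&(m\in M,\ z\in Z),\label{R1}\\
\prod_{e\in D_i}a_j^{\,t_{j,e}}&=1&&(1\le i\le k,\ 1\le j\le r),\label{R2}\\
[M,M^q]&=1&&(q\in Q\text{ short}).\label{R3}
\end{align}
In \eqref{R1}, $m\cdot z$ is the element of $M$ given by the module action.

The groups $M$ and $Q$ are finitely presented. It suffices to impose \eqref{R1} for $m$ and $z$ in finite generating sets of $M$ and $Z$. Once this is done, $M^q$ depends only on the coset $Zq$. So \eqref{R3} is needed for only finitely many $q$, and for each of them only on generators of $M$ and $M^q$. Therefore $G$ is finitely presented.

By Proposition \ref{module}, all the relations hold in $B\rtimes Q$. So there is a homomorphism $G\to B\rtimes Q$ which is the identity on $M$ and on $Q$, and we may regard $M$ and $Q$ as subgroups of $G$. Let $A$ be the subgroup generated by all the $M^q$ with $q\in Q$. It is normal, $G=AQ$, and $A\cap Q=1$ because $A$ maps into $B$. Thus $G=A\rtimes Q$.

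\subsection{The subgroup $A$ is abelian}

It suffices to show that $[M,M^q]=1$ for all $q\in Q$. Suppose that this fails, and choose a counterexample $q$ of least length. By \eqref{R3} there is an $i$ with $|\pi_i(q)|>1$. Now $q^{-1}$ is a counterexample of the same length. So, by Lemma \ref{hexagon}, we may assume that there is $d\in D_i$ with
\[
|\pi_i(q)-(e-d)|<|\pi_i(q)|\qquad\text{for all }e\in D_i\setminus\{d\}.
\]

Fix $j$, and put $s_e=t_{j,e}t_{j,d}^{-1}$ for $e\in D_i\setminus\{d\}$. By \eqref{leading},
\[
\pi_i(qs_e^{-1})=\pi_i(q)-(e-d)\qquad\text{and}\qquad\pi_l(qs_e^{-1})=\pi_l(q)\quad\text{for }l>i.
\]
Hence $\ell(qs_e^{-1})<\ell(q)$, whatever the components of index less than $i$ may be. By the choice of $q$, the subgroups $M$ and $M^{qs_e^{-1}}$ commute elementwise, and so do their conjugates $M^{s_e}$ and $M^q$.

Relation \eqref{R2}, conjugated by $t_{j,d}^{-1}$, shows that $a_j$ lies in the subgroup generated by the elements $a_j^{s_e}$. Therefore $a_j$ centralizes $M^q$, and this is true for every $j$. By \eqref{R1}, $Z$ normalizes $M^q$, and the $Z$-conjugates of $a_1,\dots,a_r$ generate $M$. So $M$ centralizes $M^q$, a contradiction.

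\subsection{The Fitting subgroup}

We now know that $A$ is an abelian normal subgroup of $G$. It remains to show that $A$ contains every nilpotent normal subgroup $F$.

If $F\not\le A$, then the image of $F$ in $Q$ is a non-trivial normal subgroup and so contains a central element $z\ne1$. Choose $g\in F\cap Az$, and choose $j$ with $\lambda_j(z)\ne1$. As $A$ is abelian, $g$ acts on $M$ as $z$ does. For every $p\ge1$, the iterated commutator $[a_j,g,\dots,g]$ with $p$ entries $g$ is therefore the element of $M$ given additively by
\[
a_j\cdot(z-1)^p=(\lambda_j(z)-1)^p\,a_j\neq0 .
\]
But $[a_j,g]$ and $g$ both lie in the nilpotent group $F$, so this commutator is trivial for large $p$. This contradiction shows that $A$ is the Fitting subgroup of $G$ and proves the Theorem.\qed

\end{document}
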